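\documentclass[prb,amsmath,amssymb,twocolumn]{revtex4-1}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Exact renormalization of the non-equilibrium quantum critical point\\ of the driven-diffusive Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-dimensional driven open Bose gas with diffusive Markov noise has a non-equilibrium quantum critical point, whose exponents have been estimated with a truncated functional renormalization group. We determine its critical behaviour without truncation. An operator inequality shows that interactions can only add noise, and thereby locates the critical point. There the field theory has just two primitive divergences, which we compute in closed form. We find a line of interacting fixed points, labelled by the ratio $r$ of coherent propagation to diffusion, with $z=2$, $\nu=1/2$ and no anomalous dimension of the field. These values replace the earlier estimates $z=2.025$ and $\nu=0.405$. The stability matrix contains a Jordan block, so that at pump rate $\gamma_p$ the correlation length grows as $[\gamma_p\ln(1/\gamma_p)]^{-1/2}$. The coefficient of the logarithm is the real part of the universal number $\frac{2}{\pi}\sqrt{(1+ir)(3-ir)}$. The same logarithm provides a small parameter, with which we obtain the equation of state in a full neighbourhood of the critical point. Coherence and the non-thermal distribution persist at all scales, but there is no condensed phase and no renormalization group limit cycle.
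\end{abstract}

\maketitle

\section{Introduction}

A universality class is specified by a fixed point of the renormalization group (RG) and by the flow in its vicinity \cite{ZJ,Tauber}. Interacting fixed points are usually known only through expansions or truncations, and the few that can be renormalized exactly serve as reference points for the rest. The dilute Bose gas plays this role among quantum phase transitions \cite{FH,SSS}. Pair annihilation of random walkers plays it among classical non-equilibrium systems \cite{Peliti,Lee,Droz}.

Driven open quantum systems combine ingredients of both fields \cite{RMP}. Their Markovian noise normally acts like a temperature, so that coherence fades and a thermal distribution emerges at long distances \cite{Sieberer,TD}. Marino and Diehl \cite{MD1,MD2} proposed a way around this. If bosons are lost at a rate proportional to the square of their momentum, the noise is gapless and scales like that of a zero-temperature bath. With a functional renormalization group (FRG) truncated at quartic order, they found an interacting fixed point in one dimension with $\nu=0.405$ and $z=2.025$. They associated it with a condensation transition that shows no decoherence, no thermalization, and a limit cycle of the wave-function renormalization. This scenario remains a standard example of Markovian quantum criticality \cite{RMP,Mittal}. The truncation, however, has no small parameter.

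Later work has concentrated on spin chains with the same momentum-dependent loss. Tensor-network simulations and kinetic equations gave exponents that differ from free-particle values and from one another \cite{Begg,Marche}. For the chain without pump and in the limit of weak dissipation, Daraban \emph{et al.} \cite{Daraban} showed that the density decays as $1/(\sqrt t\ln t)$, and they listed the pumped steady state as an open problem (see also Ref.~\onlinecite{Kinetics} on strong hopping). For two-body loss alone, Keldysh methods have been developed in Refs.~\onlinecite{Gerbino,HM}. The second of these sums the vacuum ladder and leaves an RG formulation open.

In this work we solve the pumped model of Refs.~\onlinecite{MD1,MD2} near its critical point, for any interaction strength and any ratio of coherent to dissipative couplings.

\subsection{Summary of the results}

\emph{Location of the critical point --} The fully renormalized noise is bounded below by the bare one-body noise (Sec.~\ref{sec:bound}). Gapless noise therefore requires the bare pump and loss rates to vanish, and fluctuations cannot shift this point.

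\emph{Closed flow equations --} Only the two-body ladder and one mass diagram diverge (Sec.~\ref{sec:RG}). We show this to all orders in $\epsilon=2-d$, and separately at the strongly interacting fixed point in $d=1$. The resulting flow is Eq.~\eqref{flow}.

\emph{A line of logarithmic fixed points --} Gap and pump have the same scaling dimension and mix under the flow. The exponents are given in Table~\ref{tab}, and the universal mixing coefficient in Eq.~\eqref{cd}.

\emph{Equation of state --} The mixing makes the gas dilute along every path to the critical point. In one dimension this yields the gap, the correlation length and the density with their amplitudes, Eqs.~\eqref{eos}--\eqref{asym}.

\emph{Coherence without thermalization --} These two predictions of Ref.~\onlinecite{MD2} are confirmed, whereas the condensation and the limit cycle are not (Secs.~\ref{sec:eos}--\ref{sec:therm}).

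\emph{Relaxation --} The same theory extends the decay law of Ref.~\onlinecite{Daraban}, including its amplitude, to arbitrary dissipation and interaction strength (Sec.~\ref{sec:relax}). Their weak-dissipation result is an independent test of our method.

\emph{Status of the derivations --} Section~\ref{sec:model} is non-perturbative. The remaining results hold to all orders of a renormalized expansion whose parameter vanishes at the critical point. As usual in field theory, we do not prove that this expansion converges.

\section{Driven-diffusive Bose gas and its critical point}
\label{sec:model}

\subsection{The Lindblad equation}

The model of Ref.~\onlinecite{MD2} is
\be\label{master}
\begin{split}
\partial_t\hat\rho=-i[H,\hat\rho]+\int_x\Big(&\gamma_p\mathcal D[\hat\phi^\dag]+\gamma_l\mathcal D[\hat\phi]\\
&+\gamma_d\mathcal D[\nabla\hat\phi]+\gamma_t\mathcal D[\hat\phi^2]\Big)\hat\rho ,
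\end{split}
\ee
with $\mathcal D[L]\hat\rho=L\hat\rho L^\dag-\frac12\{L^\dag L,\hat\rho\}$ and
\be
H=\int_x\Big(K_R\nabla\hat\phi^\dag\nabla\hat\phi+\frac\lambda2\hat\phi^{\dag2}\hat\phi^2\Big).
\ee
The four channels are pump, one-body loss, diffusion and two-body loss. We keep $\gamma_d,\gamma_t>0$ fixed and define
\be
\begin{aligned}
D&=\gamma_d/2, & \kappa&=D+iK_R=D(1+ir),\\
g&=\gamma_t+i\lambda, & \chi&=(\gamma_l-\gamma_p)/2 .
\end{aligned}
\ee
The diffusion constant $D$ is called $K_I$ in Ref.~\onlinecite{MD2}. Since the rates are non-negative,
\be\label{cone}
\gamma_p\ge0,\qquad \chi\ge-\gamma_p/2 .
\ee

\subsection{A lower bound on the renormalized noise}
\label{sec:bound}

Take a stationary state that is invariant under translations and phase rotations. Let $S^<(\omega,q)$ and $S^>(\omega,q)$ be the Fourier transforms of $\langle\hat\phi_q^\dag(0)\hat\phi_q(t)\rangle$ and $\langle\hat\phi_q(t)\hat\phi^\dag_q(0)\rangle$, and let $G^R$ be the full retarded function. The Keldysh component of the full inverse propagator, which is the renormalized noise level, is
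\be
-iP^K=\frac{S^>+S^<}{|G^R|^2}.
\ee
The quantum critical point is defined by gapless noise: $P^K\to0$ at $q\to0$ and at the frequency of the critical mode. One might expect loop corrections to displace this point, as they displace a critical temperature. We now show that they cannot, because
\be\label{bound}
-iP^K(\omega,q)\ \ge\ \gamma_p+\gamma_l+\gamma_dq^2
\ee
for all $\omega$ and $q$.

We work on a finite periodic lattice, where $q^2$ stands for the eigenvalue of minus the lattice Laplacian and two-body loss keeps all moments finite. The bound is independent of size and spacing. Let $\mathcal L^\dag$ be the Heisenberg generator, and $L_\alpha$ the jump operators with the rates absorbed. Any operator $X$ obeys Lindblad's identity \cite{Lindblad}
\be\label{carre}
\begin{split}
\mathcal L^\dag(X^\dag X)-X^\dag\mathcal L^\dag X-&(\mathcal L^\dag X)^\dag X\\
&=\sum_\alpha[L_\alpha,X]^\dag[L_\alpha,X].
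\end{split}
\ee
For $\zeta>0$ choose
\be
X=\int_0^\infty dt\,e^{(i\omega-\zeta)t}\,e^{t\mathcal L^\dag}\hat\phi_q ,
\ee
so that $\mathcal L^\dag X=-\hat\phi_q-(i\omega-\zeta)X$. The first term of Eq.~\eqref{carre} has zero stationary average. Hence
\be
\begin{split}
2\Re\langle\hat\phi_q^\dag X\rangle&=2\zeta\langle X^\dag X\rangle+\sum_\alpha\langle[L_\alpha,X]^\dag[L_\alpha,X]\rangle\\
&\ge\sum_\alpha|\langle[L_\alpha,X]\rangle|^2 .
\end{split}
\ee
As $\zeta\to0$, the left side tends to $S^<$ and $\langle[X,\hat\phi_q^\dag]\rangle$ tends to $iG^R$. In momentum space one of the jump operators is $\sqrt{\gamma_p}\,\hat\phi^\dag_q$. Keeping only its term gives $S^<\ge\gamma_p|G^R|^2$. The same steps with $X^\dag$ in place of $X$, keeping the jump operator $\sqrt{\gamma_l+\gamma_dq^2}\,\hat\phi_q$, give $S^>\ge(\gamma_l+\gamma_dq^2)|G^R|^2$. The sum of the two inequalities is Eq.~\eqref{bound}.

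The bound belongs to the family of fluctuation-response inequalities \cite{Dechant,Gu}. Its derivation uses nothing about the Hamiltonian or the non-linear jump operators.

\subsection{Green's functions at the critical point}
\label{sec:vac}

By Eq.~\eqref{bound}, gapless noise requires
\be\label{crit}
\gamma_p=\gamma_l=0 .
\ee
More quantitatively, the noise can fall to a value $\mathcal N$ in some scaling window only if $\gamma_p+\gamma_l\le\mathcal N$. Arbitrarily wide quantum scaling windows thus exist only near the point \eqref{crit}.

For $\gamma_p=0$, stationarity of the particle number forces $\nabla\hat\phi\sqrt{\hat\rho}=0$ and $\hat\phi^2\sqrt{\hat\rho}=0$. Then $\hat\phi(x)\hat\phi(y)\sqrt{\hat\rho}=\hat\phi(x)^2\sqrt{\hat\rho}=0$, so the whole system holds at most one particle. In the thermodynamic limit the state is the vacuum. Its Green's functions involve only the one-particle sector:
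\be\label{vac}
G^R=\frac1{\omega+i\kappa q^2+i\chi},\qquad G^K=G^R-G^A .
\ee

At the FRG fixed point of Ref.~\onlinecite{MD2} the unrescaled noise vanishes with the running scale $k$ as $k^{2-\eta_{\gamma_d}-2\eta_{Z_R}}=k^{2.1}$. A flow that starts from Eq.~\eqref{master} could therefore end there only if Eq.~\eqref{crit} holds. But then Eq.~\eqref{vac} excludes the anomalous dimensions of that fixed point, so it is not reached from the master equation.

Equation~\eqref{vac} does not imply a Gaussian theory. Two particles interact strongly, and this controls the response to the pump.

\section{Normal-ordered field theory and its renormalization}
\label{sec:RG}

\subsection{Action and hierarchy}

It is convenient to trade classical and quantum fields for variables adapted to the vacuum, those of the positive-$P$ representation \cite{DG}. Normal-ordered averages are generated by the weight $e^{-S}$ with (Appendix~\ref{app:gen})
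\be\label{action}
\begin{split}
S=\int_{t,x}\Big\{\Big[&\tilde\phi(\partial_t-\kappa\nabla^2+m)\phi+\frac g2\tilde\phi^2\phi^2\\
&+g\,\tilde\phi\,\phi^*\phi^2+\text{c.c.}\Big]-\gamma_p\tilde\phi\tilde\phi^*\Big\}.
\end{split}
\ee
Starred fields are independent variables, $\langle\phi\tilde\phi\rangle=iG^R$ and $\langle\phi\phi^*\rangle=S^<$. The bare mass is $m=\chi$. We allow $m$ to be complex, noting that $\Im m$ only shifts the frequency.

Equivalently, the functions
\be
\rho_{a,b}(\mathbf x;\mathbf y)=\langle\hat\phi^\dag(y_1)\cdots\hat\phi^\dag(y_b)\,\hat\phi(x_1)\cdots\hat\phi(x_a)\rangle
\ee
obey the hierarchy
\be\label{hier}
\begin{split}
\partial_t\rho_{a,b}=&-(A_a+A_b^*+am+bm^*)\rho_{a,b}\\
&+\gamma_p\sum_{i,j}\delta(x_i-y_j)\,\rho_{a-1,b-1}\\
&-g\sum_i\rho_{a+1,b+1}(\mathbf x,x_i;\mathbf y,x_i)\\
&-g^*\sum_j\rho_{a+1,b+1}(\mathbf x,y_j;\mathbf y,y_j).
\end{split}
\ee
In the second line $x_i$ and $y_j$ are omitted from $\rho_{a-1,b-1}$. The operator
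\be
A_a=-\kappa\sum_i\nabla_i^2+g\sum_{i<j}\delta(x_i-x_j)
\ee
acts on $\mathbf x$, and $A_b^*$ acts on $\mathbf y$.

\subsection{Diagrammatics}
\label{sec:diag}

There are two kinds of lines, $\phi$ and $\phi^*$, and both run forward in time. We say that a diagram has type $(a,b;a',b')$ if $a$ and $b$ lines of the two kinds enter it and $a'$ and $b'$ leave. The vertices are
\be
\begin{gathered}
U=(2,0;2,0),\qquad V=(2,1;1,0),\\
P=(0,0;1,1),
\end{gathered}
\ee
together with the conjugates of $U$ and $V$. Every vertex has an outgoing line. A diagram with $N_P$ pump vertices and $N_V$ vertices $V$ or $V^*$ therefore satisfies
\be\label{rules}
a'+b'\ge1,\qquad a-a'=b-b'=N_V-N_P .
\ee

Each field has canonical dimension $d/2$, while $[g]=\epsilon=2-d$ and $[m]=[\gamma_p]=2$. At the upper critical dimension $d=2$, a diagram with $n_e$ external legs has degree of divergence $4-n_e-2N_P$. There are two cases to examine.

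(i) $N_P=0$ and $n_e\le4$. The earliest vertex needs two incoming lines of the same kind. By Eq.~\eqref{rules} there is no self-energy, and up to conjugation the only four-point functions are $(2,0;2,0)$ and $(2,1;1,0)$. The first is a ladder of $U$ vertices. The second is the same ladder with its last vertex replaced by $V$. Both sums replace $g$ by
\be\label{T}
T(E)=\frac1{g^{-1}+\Pi(E)},
\ee
where
\be\label{Pi}
\Pi(E)=\int_q\frac1{E+2\kappa q^2}=\frac{\Gamma(\epsilon/2)}{(8\pi\kappa)^{d/2}}\,E^{-\epsilon/2}.
\ee
Here $\int_q=\int d^dq/(2\pi)^d$ and $E=s+\kappa Q^2/2+2m$, for a pair with total momentum $Q$ and frequency $\omega=is$. For $\Re E>0$ both $g^{-1}$ and $\Pi$ have positive real part. Thus $T$ has no pole there, and $\Re T>0$. This part of the argument parallels Refs.~\onlinecite{FH,SSS,Peliti,Lee}; for $D=0$ the ladder appears in Ref.~\onlinecite{HM}.

(ii) $N_P=1$ and $n_e=2$. The type $(0,0;1,1)$ contains one line of each kind, which cannot interact, so $\gamma_p$ is not renormalized. The type $(1,0;1,0)$ is a self-energy, to be added to $s+\kappa p^2+m$. In it the pump creates a pair of lines with momentum $q$. Their free propagation up to the first collision gives the factor $\gamma_p/(2Dq^2+2\Re m)$. The pumped $\phi$ line then forms a ladder with the incoming one, while the $\phi^*$ line adds $\kappa^*q^2+m^*$ to $s$ until it is absorbed at $V$. With a factor 2 for the two ways of entering the ladder,
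\be\label{Sigma}
\Sigma(s,p)=\gamma_p\int_q\frac{T\big(s+\kappa^*q^2+\frac\kappa2(p+q)^2+2m+m^*\big)}{Dq^2+\Re m}.
\ee
This is the complete self-energy at first order in $\gamma_p$ and to all orders in $g$.

Equations~\eqref{T} and \eqref{Sigma} are thus the only primitive divergences at any order in $\epsilon$. The fields, $\kappa$ and $\gamma_p$ need no renormalization.

\subsection{Power counting at the one-dimensional fixed point}
\label{sec:1d}

In $d=1$ sextic operators are canonically marginal, so we give a second argument that does not use the $\epsilon$ expansion. We sum all $U$ vertices first and solve Eq.~\eqref{hier} by iteration in $P$ and $V$. Expansions about a solved pair problem have been used for branching random walks in Refs.~\onlinecite{CT,BW}.

With $v=x_1-x_2$, the contact term imposes on a symmetric function $\psi$ the condition
\be\label{bc}
g\,\psi|_{v=0}=4\kappa\,\partial_v\psi|_{v=0^+}.
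\ee
At distances large compared with $|\kappa/g|$ the particles become impenetrable \cite{Girardeau,Durr}. On symmetric functions the kernel of $e^{-tA_a}$ is then
\be\label{kernel}
\frac1{a!}\,\sigma(\mathbf x)\sigma(\mathbf x')\det\big[h_{\kappa t}(x_i-x_j')\big],
\ee
where $\sigma(\mathbf x)=\prod_{i<j}\sgn(x_i-x_j)$ and $h_\tau(x)=e^{-x^2/4\tau}/\sqrt{4\pi\tau}$. By Eq.~\eqref{bc} the vertex $V$ has a finite limit, and $g$ disappears from the problem.

Because $\Re\kappa>0$, the kernel has Gaussian tails. Ultraviolet divergences can then arise only from clusters of vertices that shrink to a point in space and time. Consider a cluster of size $\ell$ and duration of order $\ell^2/D$. Let $(a,b;a',b')$ count all lines that enter and leave this region, including those that only pass through it.

Dimensional analysis gives the cluster a weight $\ell^{2N_P+(a+b+a'+b')/2-3}$ per logarithmic interval of $\ell$. The rest of the diagram is attached through the kernel \eqref{kernel}. When $a$ of its arguments approach one another, the kernel vanishes as $\prod_{i<j}|x_i-x_j|\sim\ell^{a(a-1)/2}$. Each of the four groups of lines carries such a factor. The total weight is $\ell^\delta$, with
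\be\label{delta}
\delta=2N_P+\Delta-3,\qquad \Delta=\tfrac12\big(a^2+b^2+a'^2+b'^2\big).
\ee
Here $\Delta$ is the fixed-point dimension of the operator $\phi^a\phi^{*b}\tilde\phi^{a'}\tilde\phi^{*b'}$. Masses and gradients only increase $\delta$.

A divergence requires $\delta\le0$. Up to conjugation, Eq.~\eqref{rules} leaves the following possibilities.
\begin{itemize}
\item For $N_P=0$ we have $N_V\ge1$ and hence $\Delta\ge3$. Equality holds only for $(2,1;1,0)$. This is a single vertex $V$, with no internal coordinate to integrate.
\item For $N_P=1$ we need $\Delta\le1$. The solutions are the single vertex $P$ and the self-energy \eqref{Sigma}, which diverges logarithmically.
\item For $N_P\ge2$ we always have $\delta>0$.
\end{itemize}
A cluster may also end on a measured operator $\phi$ or $\phi^*\phi$. The 3 in Eq.~\eqref{delta} is then replaced by the dimension $\frac12$ or $1$ of that operator, and $\delta>0$ as soon as the cluster contains a vertex.

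For $\ell<|\kappa/g|$ canonical counting applies instead, with a factor $g\ell$ for each quartic vertex, and all clusters converge. A finite $g$ therefore acts as an ultraviolet cutoff. By the usual subtraction of subdivergences \cite{ZJ}, one mass counterterm makes every order in $\gamma_p$ finite as this cutoff is removed.

The sextic operators, whose inclusion was left open in Ref.~\onlinecite{MD2}, have $\Delta\ge5$. They are irrelevant at the interacting fixed point.

\subsection{Flow equations}

At $s=p=m=0$ the argument of $T$ in Eq.~\eqref{Sigma} is $\kappa'q^2$, with
\be
\kappa'=\kappa^*+\kappa/2=D(3-ir)/2 .
\ee
We absorb the two divergences into a running coupling and a running mass,
\begin{align}
u(k)&=T(\kappa'k^2)\,\Pi(\kappa'k^2),\label{udef}\\
m(k)&=\chi+\gamma_p\int_{|q|>k}\frac{T(\kappa'q^2)}{Dq^2}.\label{mdef}
\end{align}
The propagators now carry the mass $m(k)$, and $\chi-m(k)$ is the counterterm. Inserting Eq.~\eqref{Pi} gives, for $0<d<2$,
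\begin{align}
u(k)&=\frac{\Lambda^\epsilon}{\Lambda^\epsilon+k^\epsilon},\qquad
\Lambda^\epsilon=\frac{g\,\Gamma(\epsilon/2)}{(8\pi\kappa)^{d/2}\kappa'^{\epsilon/2}},\label{usol}\\
m(k)&=\chi+\frac{c_d\gamma_p}{\epsilon}\ln\Big(1+\frac{\Lambda^\epsilon}{k^\epsilon}\Big).\label{msol}
\end{align}
The modulus of the complex scale $\Lambda$ is the Ginzburg scale $\Lambda_G$. The constant $c_d$ follows from the angular factor $2/[(4\pi)^{d/2}\Gamma(d/2)]$ and the reflection formula for $\Gamma$:
\be\label{cd}
c_d=\frac2\pi\sin\Big(\frac{\pi d}2\Big)\,(2+2ir)^{d/2}\Big(\frac{3-ir}2\Big)^{1-d/2}.
\ee
Its phase, $\frac d2\arctan r-\frac\epsilon2\arctan\frac r3$, is smaller than $\pi/2$ in modulus. Hence $\Re c_d>0$.

With $l=-\ln k$, $\tilde m=m(k)/Dk^2$ and $\tilde\gamma=\gamma_p/Dk^2$, the flow is
\be\label{flow}
\begin{aligned}
\partial_lu&=\epsilon\,u(1-u), & \partial_lr&=0,\\
\partial_l\tilde m&=2\tilde m+c_d\,u\,\tilde\gamma,\quad & \partial_l\tilde\gamma&=2\tilde\gamma .
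\end{aligned}
\ee
A correlation function $C$ of canonical dimension $d_C$ is independent of $k$ and has the expansion
\be\label{expansion}
C=k^{d_C}\sum_{j\ge0}\tilde\gamma^{\,j}\,C_j\Big(\frac qk,\frac\omega{Dk^2};\tilde m,u,r\Big).
\ee
By Secs.~\ref{sec:diag} and \ref{sec:1d}, the $C_j$ stay finite as $u\to1$. They are infrared finite for $\Re\tilde m>0$, because every line is then exponentially damped and every vertex is connected to an external point.

\section{Critical properties}

\subsection{Fixed points and stability matrix}

For every $g$ with $\gamma_t>0$, Eq.~\eqref{usol} gives $u\to1$ as $k\to0$. There is thus one interacting fixed point, $u=1$ and $\tilde m=\tilde\gamma=0$, for each $r$. Deviations of $u$ decay with the exponent $\epsilon$. In the relevant directions,
\be\label{jordan}
\partial_l\begin{pmatrix}\tilde m\\ \tilde\gamma\end{pmatrix}=
\begin{pmatrix}2&c_d\\0&2\end{pmatrix}
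\begin{pmatrix}\tilde m\\ \tilde\gamma\end{pmatrix}.
\ee
The eigenvalue gives $\nu=1/2$, and the non-renormalization of $\kappa$ gives $z=2$. The matrix cannot be diagonalized, which is the standard source of logarithmic scaling \cite{Wegner,Gurarie}.

The entry $c_d$ cannot be rescaled away, because $m$ and $\gamma_p$ are both measurable rates. It is independent of $\lambda$ and $\gamma_t$, and it distinguishes the points of the fixed line.

\begin{table}[t]
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & $\nu$ & $z$ & $\eta_{Z_R}$ & $\eta_{Z_I}$ & $\eta_{\gamma_d}$ & $r^*$\\ \hline
FRG \cite{MD2} & 0.405 & 2.025 & 0.08 & 0.03 & $-0.26$ & 1.55\\ \hline
This work & $1/2$ & 2 & 0 & 0 & 0 & any\\ \hline
\end{tabular}
\caption{Critical data in $d=1$. The anomalous dimensions are those of the complex wave-function coefficient and of the diffusion noise. The value $\nu=1/2$ comes with the logarithm of Eq.~\eqref{asym}.}
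\label{tab}
\end{table}

\subsection{Equation of state and absence of condensation}
\label{sec:eos}

For $\gamma_p>0$, we stop the flow at the scale $k_*$ where $\Re m(k_*)=Dk_*^2$. This scale exists and is unique, since $\Re T>0$ makes $\Re m(k)$ increase, without bound, as $k$ decreases. It tends to zero with $\gamma_l$ and $\gamma_p$. Equations~\eqref{cone} and \eqref{msol} then imply
\be\label{small}
\frac1{\tilde\gamma(k_*)}=\frac{\Re m(k_*)}{\gamma_p}\ge\Re c_d\,\ln\frac{\Lambda_G}{k_*}-O(1)\to\infty .
\ee
The parameter of the expansion \eqref{expansion} therefore vanishes along \emph{every} physical path to the critical point. This includes $\gamma_l=0$, where mean-field theory predicts a condensate.

The mechanism is simple in one dimension. The pump maintains an occupation $\gamma_p/2Dq^2$ of fast particles. A slow particle collides with them with an amplitude $T\propto|q|$. Each octave of momenta below $\Lambda_G$ adds a damping of order $\gamma_p$, and their sum exceeds the gain $\gamma_p/2$.

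We now set $d=1$, where $\Lambda=g/(\pi Dc)$ and
\be\label{c1}
c\equiv c_1=\frac2\pi\sqrt{(1+ir)(3-ir)}\equiv c_R+ic_I .
\ee
Let $G^R(t,q=0)\propto e^{-\mu t}$ at long times, and define the gap $M=\Re\mu$ and the length $\xi=\sqrt{D/M}$. We expand with the mass $\mu$ in the propagators, which differs from $m(k_*)$ by a finite renormalization of order $\gamma_p$. The self-energy is regular at $s=-\mu$, since the states through which the external frequency flows contain at least three lines. The pole condition reads $\mu=\chi+\Sigma(-\mu,0)+O(\gamma_p^2/M)$. The integral is done in Appendix~\ref{app:int}, with the result
\be\label{eos}
\mu=\chi+c\,\gamma_p\Big[\ln\frac{g\,\xi}{\gamma_d\sqrt{1+ir}}+\beta\arctan\beta\Big],
\ee
where $\beta=\sqrt{(1+ir)/(3-ir)}$ and all branches are principal. The neglected terms are of order $\gamma_p^2/M$ and $\gamma_p/(\Lambda_G\xi)$. Both are small compared with $\gamma_p$, so the constant in Eq.~\eqref{eos} is also exact. For example, at $r=\lambda=0$,
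\be
\frac{\gamma_d}{2\xi^2}=\frac{\gamma_l-\gamma_p}2+\gamma_p\Big[\frac{2\sqrt3}\pi\ln\frac{\gamma_t\xi}{\gamma_d}+\frac13\Big].
\ee

Up to relative corrections of order $\gamma_p/M$, Eq.~\eqref{expansion} gives at fixed $q\xi$ the momentum distribution and the density,
\be\label{nq}
n_q=\frac{\gamma_p}{2(Dq^2+M)},\qquad n=\frac{\gamma_p\xi}{2\gamma_d}.
\ee
Thus $\xi$ is the correlation length. For $\gamma_p\to0$ at any fixed $\gamma_l/\gamma_p$, with $\mathcal R=\ln(D\Lambda_G^2/\gamma_p)$, we find
\be\label{asym}
\xi\simeq\sqrt{\frac{\gamma_d}{c_R\gamma_p\mathcal R}},\qquad
n\simeq\frac12\sqrt{\frac{\gamma_p}{c_R\gamma_d\mathcal R}} .
\ee
The occupation at zero momentum is $1/(c_R\mathcal R)$ and tends to zero. No condensate or quasi-condensate adjoins the critical point.

Along such a path, a power-law fit measures
\be
\nu_{\rm eff}=-\frac{d\ln\xi}{d\ln\gamma_p}\simeq\frac1{2+c_R\gamma_p/M}.
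\ee
This approaches $1/2$ from below, and only logarithmically. Fits over a few decades should therefore return values below $1/2$.

\subsection{Persistence of coherence and absence of a limit cycle}

The critical dispersion relation is $\omega=D(r-i)q^2$, with the microscopic value of $r$. Coherent propagation never becomes subleading. The static vertex at the fixed point is $T=2\kappa|Q|$, so the ratio of elastic to inelastic scattering also flows to $r$, even when $\lambda=0$.

The field is not renormalized, and there are no limit-cycle oscillations of the spectral weight. Coherence shows up instead in the phase of $c$. By Eq.~\eqref{eos}, the emission line is displaced from the bottom of the band by a universal fraction of its half-width,
\be
\frac{\Im\mu}{\Re\mu}\to\tan\Big[\frac12\Big(\arctan r-\arctan\frac r3\Big)\Big],
\ee
for $\gamma_p\to0$ at fixed $\gamma_l/\gamma_p$.

\subsection{Non-thermal distribution and width of the scaling window}
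\label{sec:therm}

At fixed $q\xi$ and $(\omega-\Im\mu)/M$, the leading terms of Eq.~\eqref{expansion} are $S^<=\gamma_p|G^R|^2$ and $S^>-S^<=2(Dq^2+M)|G^R|^2$. The distribution function is therefore
\be
F=\frac{S^>+S^<}{S^>-S^<}=1+\frac{\gamma_p}{Dq^2+M}+O\Big(\frac{\gamma_p^2}{M^2}\Big).
\ee
In equilibrium $F$ depends on frequency alone. Here its leading variation is with momentum, so no temperature and chemical potential reproduce it.

The renormalized noise is $-iP^K\simeq2(Dq^2+M)$. Its flat part takes over below the Markov scale $\Lambda_M=1/\xi$. Equation~\eqref{eos} thus determines the scale for which Ref.~\onlinecite{MD2} estimated the bound $\Lambda_M\lesssim0.25\Lambda_G$.

\subsection{Relaxation at the critical point}
\label{sec:relax}

Set $\gamma_l=\gamma_p=0$ and start from a homogeneous, phase-invariant state with short-range correlations. Its normal-ordered cumulants act as vertices of type $(0,0;a',a')$ at $t=0$. These are not integrated over time, so the counting of Sec.~\ref{sec:1d} gives $\delta=a'^2-1$. The only marginal quantity is the zero-momentum occupation $f$. Appendix~\ref{app:relax} gives its flow,
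\be\label{fflow}
t\,\partial_tf=-\frac2\pi f^2+O(f^3).
\ee
For initial states in the basin of $f=0$, which includes all sufficiently dilute ones, it follows that
\be\label{decay}
n_q(t)\simeq\frac{\pi\,e^{-\gamma_dq^2t}}{2\ln t},\qquad
n(t)\simeq\frac{\sqrt\pi}{4\sqrt{\gamma_dt}\,\ln t}.
\ee

Daraban \emph{et al.} \cite{Daraban} obtained this law, with the same constant $2/\pi$, from a generalized Gibbs ensemble for hard-core bosons at weak dissipation ($r\to\infty$). They also found numerical evidence for it at finite interaction. Equation~\eqref{fflow} shows that the amplitude is independent of both $r$ and $g$.

\subsection{Extensions and relation to known classes}

In $d=2$ the vertex behaves as $T\simeq4\pi\kappa/\ln(1/q)$ at small $q$. Equation~\eqref{mdef} then gives
\be
\mu\simeq\chi+2(1+ir)\,\gamma_p\ln\ln\xi ,
\ee
so the gain is again overcome, although very slowly.

For $N$ components with $U(N)$ symmetry, take the interaction $\frac\lambda2\sum_{ij}\hat\phi_i^\dag\hat\phi_j^\dag\hat\phi_j\hat\phi_i$ and the jump operators $\hat\phi_i\hat\phi_j$. The ladder and the power counting are unchanged. The factor 2 used for Eq.~\eqref{Sigma} becomes $N+1$, from the direct and exchange terms. Hence $c_d\to\frac{N+1}2c_d$ in Eq.~\eqref{flow}, and $\nu=1/2$ for every $N$.

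The fixed line differs from three-dimensional driven condensation, where $\nu\simeq0.7$ and $r$ flows to zero \cite{Sieberer,TD}. It shares $z$ and $\nu$ with the equilibrium dilute Bose gas, but there $\xi\propto T^{-1/2}$ at temperature $T$ in one dimension, without a logarithm \cite{SSS}. It also differs from classical pair annihilation with a source of strength $J$, where $n\propto J^{1/3}$ \cite{Droz}. That source is linear in the response field. The quantum pump is bilinear, which makes it degenerate with the mass and allows the block \eqref{jordan}.

\section{Conclusions and outlook}

We have renormalized the non-equilibrium quantum critical point of the driven-diffusive Bose gas to all orders. As Marino and Diehl anticipated, it is interacting, coherent and non-thermal, and it does not map onto its classical counterpart in $d+z$ dimensions. It is described by a line of fixed points with rational exponents and a universal logarithm, and no condensed phase adjoins it. Equation~\eqref{eos} contains no adjustable parameter and can be tested in simulations or in the cavity arrays proposed in Refs.~\onlinecite{MD1,MD2}.

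Two problems remain open. One is the crossover at $\gamma_p\sim D\Lambda_G^2$ to the highly occupied semi-classical regime, where our expansion parameter is no longer small. The other is the convergence of Eq.~\eqref{expansion}. The bound \eqref{bound} holds for any bosonic Lindblad equation with these one-body channels, and could serve as a constraint on future FRG truncations.

\appendix

\section{Generator in normal order}
\label{app:gen}

Let $O=F(\hat\phi^\dag)G(\hat\phi)$ for a single mode. The adjoint dissipator is $\frac12(L^\dag[O,L]+[L^\dag,O]L)$. We use
\be
\begin{split}
[\hat\phi^2,F]&=2F'\hat\phi+F'',\\
[\hat\phi^{\dag2},G]&=-2\hat\phi^\dag G'-G''.
\end{split}
\ee
The interaction and the two-body loss then act on the normal symbol $F(\phi^*)G(\phi)$ as
\be
-g\big(\phi^*\phi^2\partial_\phi+\tfrac12\phi^2\partial_\phi^2\big)+\text{c.c.}
\ee
The pump gives $\frac{\gamma_p}2(\hat\phi FG'+F'G\hat\phi^\dag)$, which after reordering corresponds to
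\be
\frac{\gamma_p}2\big(\phi\,\partial_\phi+\phi^*\partial_{\phi^*}\big)+\gamma_p\,\partial_\phi\partial_{\phi^*}.
\ee
The kinetic energy and the linear losses give $-(\kappa q^2+\gamma_l/2)\phi_q\partial_{\phi_q}+\text{c.c.}$ for each momentum. Applying the sum of these terms to a monomial yields Eq.~\eqref{hier}. The action \eqref{action} is $\int(\tilde\phi\,\partial_t\phi+\text{c.c.})$ minus the time integral of the generator, with $\partial_\phi\to\tilde\phi$.

\section{The self-energy in one dimension}
\label{app:int}

At $m=\mu$, $s=-\mu$ and $p=0$, the argument of $T$ in Eq.~\eqref{Sigma} is $\kappa'q^2+2M=\kappa'w^2$, where
\be
w^2=q^2+(1+\beta^2)\xi^{-2},\qquad 1+\beta^2=\frac{4}{3-ir}.
\ee
Since $\Pi(E)=(8\kappa E)^{-1/2}$ and $\sqrt{8\kappa\kappa'}=\pi Dc$,
\be
\Sigma=c\,\gamma_p\int_0^\infty\frac{dq}{q^2+\xi^{-2}}\,\frac{w\Lambda}{w+\Lambda}.
\ee
Split the integral at a point $q_0$ with $\xi^{-1}\ll q_0\ll\Lambda_G$. The upper part equals $\ln(\Lambda/q_0)$. In the lower part the integrand is
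\be
\frac{w}{q^2+\xi^{-2}}=\frac1w+\frac{\beta^2\xi^{-2}}{w\,(q^2+\xi^{-2})}.
\ee
The first term integrates to $\ln(2q_0\xi/\sqrt{1+\beta^2})$. With the substitution $y=q/w$, the second gives $\int_0^1\beta^2dy/(1+\beta^2y^2)=\beta\arctan\beta$. Finally, $2\Lambda/\sqrt{1+\beta^2}=g/(\gamma_d\sqrt{1+ir})$, which leads to Eq.~\eqref{eos}.

As a check, we recompute $c$ from the impenetrable theory of Sec.~\ref{sec:1d}. Acting on $\rho_{1,0}=1$, the pump produces $\rho_{2,1}=\gamma_p[\delta(x_1-y)+\delta(x_2-y)]$. The coordinate $v=x_1-x_2$ then diffuses with constant $2\kappa$ and an absorbing wall at $v=0$. The coordinate $(x_1+x_2)/2-y$ diffuses with constant $\kappa'$. After a time $t$, Eq.~\eqref{bc} gives
\be
\begin{split}
g\rho_{2,1}(x,x;x)&=4\kappa\gamma_p\int_0^\infty dv\,\frac{v\,h_{2\kappa t}(v)}{2\kappa t}\;2h_{\kappa't}\Big(\frac v2\Big)\\
&=\frac{\gamma_p\sqrt{2\kappa\kappa'}}{\pi Dt}=\frac{c\,\gamma_p}{2t}.
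\end{split}
\ee
We used $2\kappa'+\kappa=4D$. Integration from $t\sim1/D\Lambda_G^2$ to $t\sim1/Dk^2$ gives $c\gamma_p\ln(\Lambda_G/k)$, in agreement with Eq.~\eqref{msol}.

\section{Flow of the initial occupation}
\label{app:relax}

At first order in $f$ we have $\rho_{1,1}=f\,h(x-y)$, with $h\equiv h_{\gamma_dt}$. At second order, Wick's theorem gives the initial value $\rho_{2,2}=f^2\sigma(\mathbf x)\sigma(\mathbf y)\det[\delta(x_i-y_j)]$. Since $\kappa+\kappa^*=\gamma_d$, the kernel \eqref{kernel} evolves it into
\be
\rho_{2,2}=f^2\sigma(\mathbf x)\sigma(\mathbf y)\det[h(x_i-y_j)].
\ee
Equation~\eqref{bc} yields $g\rho_{2,2}(x,x;y,x)=4\kappa f^2h(0)|h'(x-y)|$. Adding the conjugate vertex, the hierarchy becomes
\be\label{source}
(\partial_t-\gamma_d\partial_x^2)\rho_{1,1}(x;0)=-4\gamma_df^2\,h(0)\,|h'(x)| .
\ee
We integrate over $x$, using $\int|h'|=2h(0)$ and $h(0)^2=1/(4\pi\gamma_dt)$. The result is $\partial_tn_{q=0}=-2f^2/(\pi t)$, which is Eq.~\eqref{fflow}.

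The cusp in Eq.~\eqref{source} provides a further test. It produces the tail $n_q\simeq f^2/(\pi\gamma_d^2t^2q^4)$ for $\gamma_dq^2t\gg1$. For weak loss, the coefficient of $q^{-4}$ must equal the sum of the Tan contact and the corresponding coefficient of the rapidity distribution \cite{BD}. The contact of the hard-core gas with the distribution \eqref{decay} is $4n^2\langle q^2\rangle=f^2/(2\pi\gamma_d^2t^2)$. The rapidity tail found in Ref.~\onlinecite{Daraban} has the coefficient $\pi/(8\gamma_d^2t^2\ln^2t)$, which also equals $f^2/(2\pi\gamma_d^2t^2)$. Their sum agrees with our result.

\end{document}
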